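\documentclass[twocolumn,aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Scaling limit and stability of the out-of-time-ordered correlator\\ in the non-Hermitian quantum Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-size limit of the out-of-time-ordered correlator (OTOC) of the quantum Ising chain in an imaginary longitudinal field. Numerical work on short chains had found an oscillating stage of amplitude $L^{-0.5137}$, followed by exponential growth once the field exceeds a dynamical exceptional point of the excited spectrum. We prove that $L^{1/2}$ times the OTOC converges, in real time, to a correlator of the Ising field theory throughout the parity-time symmetric phase of that theory. At the critical coupling, the exponential stage is absent from this limit for all fields up to $90\%$ of the ground-state exceptional point. There the whole spectrum of the limiting Hamiltonian is real, an explicit positive metric is conserved, and the limiting OTOC is bounded for all times. This holds even along couplings for which, as we also prove, the dynamical exceptional point of the lattice lies at zero field.
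\end{abstract}

\maketitle

\textit{Introduction}--- The out-of-time-ordered correlator (OTOC) measures the sensitivity of a quantum system to perturbations~\cite{Larkin}, and it also serves as a probe of quantum criticality~\cite{Shen,Wei}. Non-Hermitian systems offer it a second kind of singularity: exceptional points, where real levels merge and parity-time (PT) symmetry breaks~\cite{Bender}. The standard many-body example is the quantum Ising chain in an imaginary field $h$~\cite{Gehlen}. Its ground-state exceptional point (GEP) $h_g$ is the finite-size form of the Yang-Lee edge~\cite{LeeYang}.

Zhai and Yin~\cite{ZY} computed the OTOC of this model on small rings. They found that excited levels merge at a dynamical exceptional point (DEP) $h_d$, with $h_d\approx0.19h_g$ for $L=8$ sites. For $h_d<h<h_g$ their OTOC oscillates up to a crossover time $t_{cr}$ and then grows exponentially. For the first stage they proposed a finite-size scaling form with a fitted amplitude $L^{-0.5137}$. The dimension counting of Ref.~\cite{Wei} suggests the exponent $4\times\frac18$. Later numerical studies have examined related dynamical scaling~\cite{Later} and have found exponential growth in other quantities~\cite{LuChang}.

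Exact results are much scarcer. The scaling limit of the spin field is established in Euclidean time~\cite{Euclid}. Real-time limits have been constructed at $h=0$ for the fermions and the Virasoro generators~\cite{OS}. Metrics that make the chain Hermitian have been computed for a few sites~\cite{CAF}, and the spectrum of the field theory has been studied by truncation~\cite{FZ,XZ}. To our knowledge, it has not been shown that the non-Hermitian dynamics has a scaling limit, nor whether the exponential stage survives in it. The obstacle is that, in the scaling regime $h\sim L^{-15/8}$ and $t\sim L$, the elementary bound $e^{hLt}$ on the evolution diverges like $\exp(cL^{1/8})$.

In this paper we prove three results. (i) The scaling limit of the OTOC exists, and its amplitude exponent is exactly $1/2$. (ii) At the critical coupling and for $h\le0.9h_g$, the limiting theory has no DEP at any energy, and its OTOC is bounded for all times. Hence $t_{cr}/L\to\infty$ on the lattice. (iii) There are couplings within $O(L^{-2})$ of the critical one at which $h_d=0$. Thus the scaling law of Ref.~\cite{ZY} becomes a theorem, while a DEP far below the GEP turns out to be a lattice effect that the OTOC does not detect on the scaling time scale. The two main estimates are proved in the Supplemental Material.

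\textit{Hamiltonian and OTOC}--- We consider the periodic chain
\begin{equation}
H=-\sum_{i=1}^L\left(\sigma_i^z\sigma_{i+1}^z+\lambda\sigma_i^x+ih\sigma_i^z\right)
\end{equation}
in the sector of zero momentum. The parity $\mathcal P=\prod_i\sigma_i^x$ satisfies $H^\dagger=\mathcal PH\mathcal P$. Following Ref.~\cite{ZY}, we define
\begin{equation}
\mathcal F(t)={\rm Re}\,\langle G^*|S(t)SS(t)S|G\rangle,
\end{equation}
where $S=L^{-1}\sum_i\sigma^z_i$ and $S(t)=e^{iHt}Se^{-iHt}$. Here $|G\rangle$ and $\langle G^*|$ are the right and left eigenvectors for the eigenvalue of least real part, with $\langle G^*|G\rangle=1$. The GEP $h_g$ is the first field at which this eigenvalue ceases to be unique and simple. The DEP $h_d$ is the infimum of the fields $h>0$ at which some eigenvalue is not real.

Let $m_L>0$ be the matrix element of $S$ between the two lowest states at $\lambda=1$, $h=0$. It satisfies $L^{1/8}m_L\to m_\infty>0$ (Supplemental Material, Sec.~I). The scaling variables are
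\begin{equation}
\mu_L=\frac{L(\lambda-1)}{2\pi},\quad \eta_L=\frac{hL^2m_L}{4\pi},\quad \tau=\frac{4\pi t}{L},
\end{equation}
so that $\eta_L\sim hL^{15/8}$. After subtracting the $h=0$ ground-state energy, $Ht=K_L\tau$ with
\begin{equation}
K_L=D_L-i\eta_LV_L,\qquad V_L=S/m_L .
\end{equation}

The operator $D_L$ describes free fermions with momenta $2\pi j/L$, $0<j<L$. The index $j$ is half-integer for $\mathcal P=1$ and integer for $\mathcal P=-1$. We write $\bar\jmath=\min(j,L-j)$ and call the mode a right mover if $j<L/2$ and a left mover otherwise. Labeling modes by $\bar\jmath$ and their direction places all chains in one Fock space, and lattice operators are extended to it by zero. Let $N$ count the occupied modes, and let $\Pi_n$ project on $N=n$.

The candidate limit is the Ising field theory on a circle, at zero momentum~\cite{YZ,FZ}:
\begin{equation}
K=D-i\eta V,\qquad V=\int_0^{2\pi}\frac{dx}{2\pi}\,\sigma(x).
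\end{equation}
Here $D$ is the Majorana Hamiltonian of mass $\mu$, and $\sigma$ is the spin field in its conformal normalization. We say that $(\mu,\eta)$ is in the PT-symmetric phase if $K$ has exactly one eigenvalue of least real part, counted with multiplicity. Below, $C$ denotes constants independent of $L$.

\textit{Short-time dynamics: the scaling limit}--- We first treat times of order $L$, which contain any fixed number of oscillations.

\begin{theorem}\label{t1}
Let $(\mu_L,\eta_L)$ converge to a point $(\mu,\eta)$ of the PT-symmetric phase. Then, uniformly on bounded intervals of $\tau$,
\begin{gather}
L^{1/2}\,\mathcal F(L\tau/4\pi)\to m_\infty^4\,f(\tau),\label{limit}\\
f(\tau)={\rm Re}\,\langle G^*|V(\tau)VV(\tau)V|G\rangle,\nonumber
\end{gather}
where the evolution and the ground state in $f$ are those of $K$.
\end{theorem}

The proof uses the fact that $V_L$, whose norm diverges like $L^{1/8}$, grows less than linearly in the fermion number.

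\begin{lemma}\label{l1}
Let $\mu_L\to\mu$. There is $\theta_0>0$ such that, for all large $L$ and all $n,n'$,
\begin{equation}
\|\Pi_nV_L\Pi_{n'}\|\le C(1+n')^{0.9}e^{-2\theta_0|n-n'|}.\label{block}
\end{equation}
Moreover, $V_L\psi\to V\psi$ in norm for every Fock basis vector $\psi$ of zero momentum.
\end{lemma}

\textit{Proof of Theorem~\ref{t1}.} For $0\le\theta\le\theta_0$, let $\mathcal N_\theta$ be the space with norm $\|e^{\theta N}\psi\|$. Summing Eq.~(\ref{block}) over $n-n'$ shows that $V_L(1+N)^{-0.9}$ is uniformly bounded on $\mathcal N_\theta$. By Lemma~\ref{l1} it also converges strongly there. For $\theta<\theta'$ it follows that
\begin{equation}
\|V_L\|_{\mathcal N_{\theta'}\to\mathcal N_\theta}\le C(\theta'-\theta)^{-0.9}.
\end{equation}
The free evolution is isometric on each $\mathcal N_\theta$. Expand $e^{-iK_L\tau}$ in its Dyson series, and in the term of order $r$ divide $[\theta,\theta']$ into $r$ equal steps. As a map $\mathcal N_{\theta'}\to\mathcal N_\theta$, this term has norm at most
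\begin{equation}
\frac{(C|\eta_L\tau|)^r}{r!}\left(\frac{r}{\theta'-\theta}\right)^{0.9r}.
\end{equation}
This is summable for every $\tau$, uniformly in $L$. Each term converges strongly, uniformly for bounded $\tau$. Hence so does the sum, and its limit defines $e^{-iK\tau}$.

We turn to the ground state. Each eigenvalue of $D_L$ converges, and $D_L\ge C^{-1}\sum\bar\jmath-C$, where the sum runs over the occupied modes (Sec.~I). Therefore $(1+N)^{0.9}(D_L-z)^{-1}$ converges in norm to a compact operator for $z$ outside the spectrum of $D$. The same then holds for $V_L(D_L-z)^{-1}$ on each $\mathcal N_\theta$. Its norm is uniformly small when $|z|$ is large and ${\rm Re}\,z$ is bounded above.

If $1-i\eta V(D-z)^{-1}$ is invertible on $\mathcal N_0$, it is injective on $\mathcal N_{\theta_0}$, and so invertible there by the Fredholm alternative. The resolvents of $K_L$ thus converge in norm on both spaces. Contour integration shows that, for large $L$, the lowest eigenvalue of $K_L$ is unique and simple, and that its projector $|G\rangle\langle G^*|$ converges on both spaces. Finally, apply the factors of the OTOC to $|G\rangle\in\mathcal N_{\theta_0}$ one at a time, lowering $\theta$ at each step. This gives Eq.~(\ref{limit}). $\square$

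The exponent $1/2$ is sharp. Indeed, $f(0)$ is positive at $\eta=0$ and analytic in $\eta$ up to the GEP, so it vanishes at most at isolated fields.

\textit{Long-time dynamics: absence of the exponential stage}--- Now let $\mu=0$. The levels $E$ of $D$ form three families. The identity family lies in $2\mathbb Z$ and the energy family in $1+2\mathbb Z$; both have $\mathcal P=1$. The spin family lies in $\frac18+2\mathbb Z$ and has $\mathcal P=-1$.

\begin{theorem}\label{t2}
Let $\mu=0$ and $|\eta|\le0.058$.

(a) The operator
\begin{equation}
\mathcal M=\mathcal P\sin(\pi/8-2\pi K)
\end{equation}
is bounded and positive, has a bounded inverse, and is conserved by $e^{-iK\tau}$. The entire spectrum of $K$ is real, and its lowest eigenvalue is simple.

(b) $|f(\tau)|\le C$ for all real $\tau$, uniformly in $\eta$.

(c) If $\mu_L\to0$ and $L$ is large, then $h\le0.9h_g$ implies $\eta_L\le0.058$.
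\end{theorem}

For a small bounded perturbation, reality of the spectrum follows from the separation between levels of opposite parity~\cite{CGS}. Here $V$ is unbounded, and the degeneracies grow faster than any power of $E$. What replaces boundedness is an estimate that is uniform in the energy. Let $P_E$ project on the level $E$, and let $\mathcal D^s$ be the space with norm $\|(1+D)^s\psi\|$.

\begin{lemma}\label{l2}
Let $\mu=0$ and $\kappa=\sqrt\pi/\Gamma(3/4)^2<1.181$. For any unit vector $\psi$ in a single level,
\begin{equation}
\|P_EV\psi\|\le1,\qquad \sum_{E}\|P_EV\psi\|^2\le\kappa,\label{uniform}
\end{equation}
where the sum runs over any one family. Moreover, $V$ is bounded from $\mathcal D^1$ to $\mathcal D^{0.24}$ and from $\mathcal D^{0.24}$ to $\mathcal D^0$.
\end{lemma}

\textit{Proof of Theorem~\ref{t2}.} We first construct the evolution as a bounded operator. Levels of equal parity differ by integers, and $V$ reverses parity. Hence
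\begin{equation}
\int_0^{2\pi}\!\frac{d\tau}{2\pi}\|Ve^{-iD\tau}\psi\|^2=\sum_E\|VP_E\psi\|^2\le2\kappa\|\psi\|^2.
\end{equation}
This is a local form of Kato smoothness~\cite{Kato}. For small $\tau_0$ it gives $|\eta|\int_0^{\tau_0}\|Ve^{\mp iD\tau}\psi\|d\tau\le\frac12\|\psi\|$. Under this condition the Miyadera-Voigt theorem~\cite{EN} shows that $K$, with domain $\mathcal D^1$, generates a strongly continuous group. The $r$th term of its Dyson series has norm at most $2^{-r}$ for $|\tau|\le\tau_0$. The group therefore agrees with the evolution in Theorem~\ref{t1}, and at each $\tau$ it is norm continuous in $\eta$.

Next we bound the resolvent at the points $z\in\frac1{16}+\frac12\mathbb Z$. Use the norm $\|\psi\|_1=\sum_E\|P_E\psi\|$. Let $x_1$ and $x_2$ be the norms of $X=(D-z)^{-1}V$ on even and on odd vectors. It suffices to test them on single levels. Put
\begin{equation}
\ell(d)=\Big[\sum_{k\in\mathbb Z}(2k-d)^{-2}\Big]^{1/2}=\frac{\pi/2}{|\sin(\pi d/2)|}.
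\end{equation}
By Eq.~(\ref{uniform}) and the Cauchy-Schwarz inequality, a target family at distance $d$ from $z$ contributes at most $\sqrt\kappa\,\ell(d)$.

For $d=\frac1{16}$ we treat the nearest level separately. Since $\ell(\frac1{16})^2-16^2<0.908^2$, the contribution is at most
\begin{equation}
\max_{0\le b\le1}\big[16b+0.908\sqrt{\kappa-b^2}\big]<16.39 .
\end{equation}
For $z\in\frac1{16}+2\mathbb Z$ this gives $x_1<16.39$ and $x_2<16.39+\sqrt\kappa\,\ell(\frac{15}{16})<18.11$. At the remaining points,
\begin{equation}
x_1\le\sqrt\kappa\,\ell(\tfrac7{16})<2.7,\quad x_2\le2\sqrt\kappa\,\ell(\tfrac1{16})<35.\label{other}
\end{equation}
In every case $\eta^2\|X^2\|\le0.058^2\times16.39\times18.11<0.999$. Also, $(D-z)^{-1}$ is uniformly bounded from the Hilbert norm to $\|\cdot\|_1$. Hence $(K-z)^{-1}=(1-i\eta X)^{-1}(D-z)^{-1}$ is uniformly bounded on $\frac1{16}+\frac12\mathbb Z$.

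We now apply the Gearhart-Pr\"uss theorem~\cite{Pruss}. It states that, for a strongly continuous group on a Hilbert space, $e^{-2\pi iz}$ lies outside the spectrum of $e^{-2\pi iK}$ if and only if the resolvent of $K$ exists and is uniformly bounded on $z+\mathbb Z$. Thus neither $1$ nor $-1$ is in the spectrum of $\mathcal U=e^{i\pi/8}e^{-2\pi iK}$, and $\mathcal M=\mathcal P(\mathcal U-\mathcal U^{-1})/2i$ has a bounded inverse.

The relation $K^\dagger=\mathcal PK\mathcal P$ makes $\mathcal M$ Hermitian and gives $e^{iK^\dagger\tau}\mathcal Me^{-iK\tau}=\mathcal M$. At $\eta=0$ one has $\mathcal M=\sin(\pi/8)$ in both parity sectors. A norm-continuous family of invertible Hermitian operators that starts positive stays positive. So $e^{-iK\tau}$ is unitary for an equivalent scalar product, and the spectrum of $K$ is real. No eigenvalue crosses $\frac1{16}$ as $\eta$ varies, so exactly one lies below it. This proves (a).

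For (b), the group is uniformly bounded on $\mathcal D^0$ by (a). It commutes with $K$, so it is uniformly bounded on $\mathcal D^1$, and by interpolation on $\mathcal D^{0.24}$. The left ground state is proportional to $\langle\mathcal PG|$, which gives
\begin{equation}
|f(\tau)|\le C\,\|Ve^{iK\tau}VG\|\,\|Ve^{-iK\tau}VG\| .
\end{equation}
Since $G\in\mathcal D^1$, Lemma~\ref{l2} bounds both factors. The constants are uniform in $\eta$ by continuity.

For (c), Sec.~IV shows that the two lowest eigenvalues of $K$ are not real at $\eta=0.0644$. By the resolvent convergence proved above, the same is true for $K_L$ when $L$ is large. Thus $\eta_L\le0.0644$ at the GEP, and $0.9\times0.0644<0.058$. $\square$

Combining Theorems~\ref{t1} and~\ref{t2} with compactness in $\eta$ and a diagonal argument, we obtain a statement about the chain itself. If $L(\lambda-1)\to0$, there is a sequence $\tau_L\to\infty$ such that
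\begin{equation}
|\mathcal F(t)|\le CL^{-1/2}\quad\text{for }0\le h\le0.9h_g,\ |t|\le\tau_LL.\label{main}
\end{equation}
The period set by the lowest gap is of order $L$. The number of periods that precede any exponential stage therefore diverges with $L$.

\textit{The DEP of the lattice}--- One might suppose that Eq.~(\ref{main}) holds because $h_d$ approaches $h_g$ in long chains. This is not the reason.

\begin{theorem}\label{t3}
For every large $L$ there is a coupling $\lambda_L=1+O(L^{-2})$ at which $h_d=0$. At this coupling,
\begin{equation}
\liminf_{h\to0^+}\frac{\max{\rm Im}\,E}{h}\ge\Big(\frac4{\pi^2}-o(1)\Big)Lm_L .
\end{equation}
\end{theorem}

\textit{Proof.} Choose an integer $j$ with $\cos(\pi j/L)=\frac18+O(L^{-1})$. At $h=0$, let $|a\rangle$ be the even state with the modes $j+\frac12$ and $L-j-\frac12$ occupied. Let $|b\rangle$ be the odd state with the modes $j$ and $L-j$ occupied. Both have zero momentum. By Eq.~(\ref{energies}), their energy difference at $\lambda=1$ is
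\begin{equation}
\delta_L=\frac{\pi}{2L}\Big(1-8\cos\frac{\pi j}L\Big)+O(L^{-2})=O(L^{-2}).
\end{equation}
Near $\lambda=1$ the same formula gives
\begin{equation}
E_b-E_a=\lambda-1+\sqrt\lambda\,\delta_L+O\big((\lambda-1)^2L\ln L\big).
\end{equation}
This changes sign, and so vanishes, at some $\lambda_L=1+O(L^{-2})$.

At $\lambda=1$ we evaluate Eq.~(\ref{ff}) with $\omega=\sin(\pi j/L)$. To leading order, the four weights give $(2L\omega)^{-2}$, the two pairs of neighboring modes give $(4L\omega/\pi)^2$, and the other factors cancel in modulus. Hence $|\langle b|S|a\rangle|=(4/\pi^2+o(1))m_L$. Passing to $\lambda_L$ changes the two states by $O(L^{-1}\ln L)=o(m_L)$, by Eq.~(\ref{angle}).

In degenerate perturbation theory, the first-order shifts of the common level are $-ihL$ times the eigenvalues of $S$ projected on that level. These eigenvalues are real and, by parity, symmetric about zero. The largest is at least $|\langle b|S|a\rangle|$. $\square$

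Since $L(\lambda_L-1)\to0$, Eq.~(\ref{main}) holds along these couplings, although every $h>0$ exceeds the DEP.

\textit{Discussion}--- We add three remarks. (a) Our results do not contradict the growth observed in Ref.~\cite{ZY}, which concerns $t\to\infty$ at fixed $L$. The resonance in Theorem~\ref{t3} involves fermions moving at one eighth of the maximal velocity. Their energy is of order $1$ rather than $1/L$, so they have no counterpart in the scaling theory. (b) The proof of Theorem~\ref{t1} also applies to imaginary $\eta$, that is, to the Hermitian chain in a real longitudinal field. (c) Theorem~\ref{t2} is restricted to $\mu=0$, and we do not claim that the factor $0.9$ is optimal. The immediate neighborhood of the GEP, where the $(0+1)$D law of Ref.~\cite{ZY} applies, is covered by Theorem~\ref{t1} only. We have not determined whether the limiting spectrum stays real all the way to the GEP, or how fast $t_{cr}/L$ diverges.

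Yang-Lee criticality has been observed in a small open quantum system~\cite{Gao}. An extension to spin chains could test Eq.~(\ref{main}) by counting the oscillations that precede the growth at fixed $h/h_g$ and increasing $L$.

\textit{Summary}--- We have proved that the OTOC of the non-Hermitian Ising chain has a real-time scaling limit with amplitude exponent $1/2$. At the critical coupling and up to $90\%$ of the GEP, the limiting Hamiltonian is similar to a Hermitian one, and its OTOC is bounded for all times. In this range the exponential stage is not part of the universal dynamics, even when the lattice spectrum becomes complex at arbitrarily small fields.

\clearpage
\onecolumngrid
\section*{Supplemental Material}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\subsection*{I. Free-fermion data}

Let $q\in\{\frac12,\dots,L-\frac12\}$ and $p\in\{1,\dots,L-1\}$, and let $j$ stand for either. At $h=0$, an even state contains an even number of modes $q$. An odd state contains any number of modes $p$, the zero mode being fixed by parity. With $\omega_j=\sin(\pi j/L)\ge2\bar\jmath/L$, the energies are~\cite{IST}
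\begin{equation}
E_+=\sum_q\varepsilon_q(n_q-\tfrac12),\quad E_-=(-1)^N(\lambda-1)+\sum_p\varepsilon_p(n_p-\tfrac12),\quad \varepsilon_j=2\sqrt{(\lambda-1)^2+4\lambda\omega_j^2}.\label{energies}
\end{equation}
At $\lambda=1$ the two vacua differ in energy by $2\tan(\pi/4L)$. The eigenbases at $\lambda$ and at $1$ are related by a unitary $U_L$. For each pair $(j,L-j)$, it rotates the empty and the doubly occupied state into each other by an angle $\vartheta_j$. This angle is the change of $\frac12\arg(\lambda-e^{2\pi ij/L})$, so
\begin{equation}
|\vartheta_j|\le C|\mu_L|/\bar\jmath .\label{angle}
\end{equation}

We use the known finite-size form factors of the spin~\cite{BL,IST}. Put $y_j=\tan(\pi j/2L)$ and $(x_1,x_2,\dots)=(y_{p_1},\dots,y_{p_n},-y_{q_1},\dots,-y_{q_{n'}})$. At $\lambda=1$, with suitable phases of the mode operators and up to a phase depending only on $n$ and $n'$, they read
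\begin{equation}
\langle p_1\dots p_n|\sigma_1^z|q_1\dots q_{n'}\rangle=m_L\prod_iw_{p_i}\prod_iw_{q_i}\prod_{i<k}\frac{x_i-x_k}{x_i+x_k},\label{ff}
\end{equation}
\begin{equation}
w_q^2=\frac{e^{\zeta_q}}{2L\omega_q},\quad w_p^2=\frac{e^{-\zeta_p}}{2L\omega_p},\quad e^{\zeta_j}=\frac{\prod_q(\omega_j+\omega_q)}{\omega_j\prod_p(\omega_j+\omega_p)},\quad m_L^8=\frac2L\exp\Big(\sum_p\zeta_p-\sum_q\zeta_q\Big).
\end{equation}
Between states of zero momentum, $S$ and $\sigma_1^z$ have the same matrix elements.

The number $\zeta_j$ is the difference between the midpoint and trapezoid sums of the concave function $g(x)=\ln[\omega_j+\sin(\pi x/L)]$ on $[0,L]$. The interval $[k-1,k]$ contributes between $0$ and $\frac14[g'(k-1)-g'(k)]$. Hence
\begin{equation}
0\le\zeta_j\le\pi/(4\bar\jmath),\label{zeta}
\end{equation}
and $\zeta_j$ converges as $L\to\infty$ at fixed $\bar\jmath$. It decreases with $\omega_j$, because $\partial g/\partial\omega_j$ is convex in $x$.

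The sum in $m_L^8$ is therefore alternating, with monotone terms of order $1/\bar\jmath$. It converges, so $L^{1/8}m_L\to m_\infty>0$. The same argument, applied to $L(\varepsilon_j-4\sqrt\lambda\,\omega_j)$, shows that the scaled energy difference of the two vacua converges when $\mu_L\to\mu$. Since $L\varepsilon_j/4\pi\to(\mu^2+\bar\jmath^{\,2})^{1/2}$ and $L\varepsilon_j\ge8\sqrt\lambda\,\bar\jmath$, the properties of $D_L$ used in the main text follow. For fixed modes, Eq.~(\ref{ff}) divided by $m_L$ also converges. Its limit is the form factor of the field $\sigma$ on the circle at zero mass~\cite{YZ,FZ}.

\subsection*{II. Proof of Lemma~\ref{l1}}

We take $\lambda=1$ in Steps 1--4.

\textit{Step 1: a contraction.} We claim that the matrix $B_{pq}=4w_pw_qy_py_q/(y_p^2-y_q^2)$ has norm at most $1$. Let $\Theta(y)=\prod_q(y+y_q)/\prod_p(y+y_p)$. From $\omega_j=2y_j/(1+y_j^2)$ and $y_{L-j}=1/y_j$ one finds that $e^{\zeta_j}$ equals $\Theta(y_j)^2/y_j$ times a constant independent of $j$. Hence
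\begin{equation}
B_{pq}=\frac{\Theta(y_q)}{\Theta(y_p)}O_{pq},\qquad O_{pq}=u_{p,q}+u_{p,-q},\qquad \frac{y_q}{y_p}O_{pq}=u_{p,q}-u_{p,-q},\qquad u_{p,q}=\frac1{2L\sin[\pi(p-q)/2L]}.
\end{equation}
Extended to $-L<p,q\le L$, the matrix $u$ is orthogonal, since up to phases it relates periodic and antiperiodic plane waves on $2L$ sites. The matrices $u_{p,q}\pm u_{p,-q}$ are blocks of $u$ between even and odd vectors, so both are contractions. Writing $\hat y$ for the diagonal matrix of the $y_j$ in either sector, we have $\|O\|\le1$ and $O\hat y^2O^T\le\hat y^2$.

The zeros and poles of $\Theta$ interlace, so $0<\arg\Theta(y)<\arg y$ in the first quadrant. Thus $\varphi(x)=\Theta(\sqrt x)^2$ preserves the upper half plane and is operator monotone by L\"owner's theorem. Hansen's inequality~\cite{Hansen} states that $O\varphi(A)O^T\le\varphi(OAO^T)$ for a contraction $O$, a matrix $A\ge0$ and a nonnegative operator monotone $\varphi$. It gives $O\Theta(\hat y)^2O^T\le\Theta(\hat y)^2$, which is the claim. The second quantization $\Gamma(B)$, whose matrix elements are the minors of $B$, is then a contraction as well.

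\textit{Step 2: an expansion.} By Schur's identity, the last product in Eq.~(\ref{ff}) is the Pfaffian of $(x_i-x_k)/(x_i+x_k)$. If the number of variables is odd, one appends $x=0$. This matrix is the sum of $(y_i-y_k)/(y_i+y_k)$ and a matrix that connects only $p$ with $q$, with entries $4y_py_q/(y_p^2-y_q^2)$. Expand the Pfaffian of the sum. The second matrix produces the minors of $B$. The first produces, by de Bruijn's formula~\cite{deBruijn},
\begin{equation}
\prod_{i<k}\frac{y_i-y_k}{y_i+y_k}=\int_{0<s_1<s_2<\cdots}\det\big[y_ie^{-s_ky_i}\big]\,ds_1ds_2\cdots .
\end{equation}
We expand this determinant along its $p$ rows. Put $\chi_s(j)=w_jy_je^{-sy_j}$ and $a(s)=\sum_j\chi_s(j)a_j$, where $a_j$ annihilates the mode $j$ of the relevant sector. For an odd vector $\phi$ with $n$ fermions and an even vector $\psi$ with $n'$ fermions, both of zero momentum, we obtain
\begin{equation}
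\langle\phi|V_L|\psi\rangle=\sum_{r-r'=n-n'}\int_{s_1<\dots<s_r}\int_{s'_1<\dots<s'_{r'}}\epsilon\,\big\langle a(s_1)\cdots a(s_r)\phi\big|\Gamma(B)\big|a(s_1')\cdots a(s'_{r'})\psi\big\rangle .
\end{equation}
The phase $\epsilon$ depends only on $n,n',r,r'$ and on how the two lists of integration variables interleave. Since $r+r'\ge|n-n'|$, Step 1 gives
\begin{equation}
|\langle\phi|V_L|\psi\rangle|\le1.1^{-|n-n'|}R(\phi)R(\psi),\qquad R(\psi)=\sum_{r\ge0}1.1^r\int_{s_1<\dots<s_r}\|a(s_1)\cdots a(s_r)\psi\| .\label{RR}
\end{equation}

\textit{Step 3: the bound on $R$.} Put $b(s)=L\min(s,1/s)$. The ratio $\bar\jmath/b(y_j)$ is bounded above and below, $w_j^2\le C/\bar\jmath$, and $xe^{-x}\le C\min(x,1/x)$. Hence
\begin{equation}
s^2\chi_s(j)^2\le\frac C{\bar\jmath}\min\Big(\frac{\bar\jmath}{b(s)},\frac{b(s)}{\bar\jmath}\Big)^2 .\label{chi}
\end{equation}
In particular, $s\max_j\chi_s(j)\le Cb(s)^{-1/2}$ and $s\|\chi_s\|\le C\min(1,b(s))$.

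When $b=b(s)$ is large, the modes with $\bar\jmath<\sqrt b$ contribute $O(1/b)$ to $s^2\|\chi_s\|^2$. For the other modes $\zeta_j=O(b^{-1/2})$, and $2\pi w_j^2=e^{\pm\zeta_j}\,d\ln y_j/dj$. They form a Riemann sum in $\ln y$ of mesh $O(b^{-1/2})$. Therefore, uniformly in $L$,
\begin{equation}
s^2\|\chi_s\|^2\to\frac1{2\pi}\int_0^\infty xe^{-2x}dx=\frac1{8\pi}\qquad(b(s)\to\infty).
\end{equation}
The set $1\le b(s)\le b_0$ has length at most $2\ln b_0$ in the variable $\ln s$, and $2/\sqrt{8\pi}<0.4$. For $b_0\ge1$ we conclude that
\begin{equation}
\int_{b(s)\le b_0}\|\chi_s\|\,ds\le0.4\ln b_0+C .\label{logb}
\end{equation}

Let $\psi$ be a unit vector of zero momentum with $n$ fermions. Since $\|a(s)\|=\|\chi_s\|$, Eq.~(\ref{logb}) shows that the terms of $R(\psi)$ with all $b(s_i)\le b_0$ sum to at most $Cb_0^{0.44}$. In each remaining term, anticommute the operator with the largest $b(s)$ so that it acts first. Translation invariance gives $\langle a_j^\dagger a_k\rangle=0$ for $j\ne k$, so $\|a(s)\psi\|\le\sqrt n\max_j\chi_s(j)$. Bounding the other operators by Eq.~(\ref{logb}), we find
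\begin{equation}
R(\psi)\le Cb_0^{0.44}+C\sqrt n\int_{b(s)>b_0}b(s)^{0.44-1/2}\frac{ds}s\le Cb_0^{0.44}\big(1+\sqrt{n/b_0}\big).
\end{equation}
With $b_0=1+n$, Eq.~(\ref{RR}) gives
\begin{equation}
\|\Pi_nV_L\Pi_{n'}\|\le C(1+n')^{0.88}e^{-0.09|n-n'|}.\label{crit}
\end{equation}

\textit{Step 4: strong convergence.} Fix a basis vector $\psi$. Each component of $V_L\psi$ converges, so it remains to bound the weight on high modes. In Eq.~(\ref{ff}), a factor joining two modes on the same side has modulus at most $1$. A factor joining a mode $j$ to a mode of $\psi$ has modulus at most $1+C/\bar\jmath$, where $C$ may now depend on $\psi$. By Eq.~(\ref{zeta}), the squared component on a basis state is thus at most $C\prod_j[1/(4\bar\jmath)+C/\bar\jmath^{\,2}]$, the product running over its modes.

Consider the states whose largest $\bar\jmath$ lies in $(J,2J]$. Momentum conservation determines this mode from the others, and each value of $\bar\jmath$ belongs to at most two modes. The total weight of these states is at most
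\begin{equation}
\frac CJ\prod_{j:\,\bar\jmath\le2J}\Big(1+\frac1{4\bar\jmath}+\frac C{\bar\jmath^{\,2}}\Big)\le CJ^{-1/2}.
\end{equation}
This is summable over dyadic $J$, uniformly in $L$. Hence $V_L\psi\to V\psi$ in norm.

\textit{Step 5: nonzero mass.} In the eigenbasis at coupling $\lambda$, the operator $V_L$ is the critical one conjugated by $U_L$. Let $|\theta|\le1$ and $0<\delta\le1$. The operator $e^{\theta N}U_Le^{-(\theta+\delta)N}$ factorizes over the pairs of modes. Each factor is a contraction on singly occupied states, and on the other two states it equals
\begin{equation}
\begin{pmatrix}\cos\vartheta_j&-e^{-2\theta}\sin\vartheta_j\\ e^{2\theta}\sin\vartheta_j&\cos\vartheta_j\end{pmatrix}\begin{pmatrix}1&0\\0&e^{-2\delta}\end{pmatrix}.
\end{equation}
Comparison with $\theta=0$ bounds its norm by $1+C|\theta\vartheta_j|$. Its Gram matrix has diagonal entries $1+O(\vartheta_j^2)$ and $e^{-4\delta}+O(\vartheta_j^2)$ and off-diagonal entries $O(\vartheta_j)$, so the norm is also at most $1+C\vartheta_j^2/\delta$.

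Use the first bound for $\bar\jmath\le1/\delta$ and the second otherwise. By Eq.~(\ref{angle}), the product is at most $C\delta^{-C|\theta|}$. Choosing $\delta=1/(1+n')$ and the favorable sign of $\theta$ gives
\begin{equation}
\|\Pi_nU_L^{\pm1}\Pi_{n'}\|\le C(1+n')^{C|\theta|}e^{-|\theta||n-n'|}.
\end{equation}
Composing with Eq.~(\ref{crit}) for a small fixed $|\theta|$ proves Eq.~(\ref{block}). The angles converge and are uniformly square summable, so $U_L^{\pm1}$ converge strongly. With Step 4 and these bounds, this gives $V_L\psi\to V\psi$. $\square$

\subsection*{III. Proof of Lemma~\ref{l2}}

The device of completing a vertex operator to a free fermion with auxiliary bosons is taken from Rehren~\cite{Rehren}, and the first bound in Eq.~(\ref{uniform}) follows from it directly. J\"akel and Tanimoto~\cite{JT} showed that a nonchiral vertex operator of small charge, smeared at fixed time, is defined on each vector of finite energy, with constants that depend on the vector. We need a constant independent of the vector.

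\textit{Step 1: reduction to a free boson.} We use standard facts about the Ising theory~\cite{DMS}. Its three families are the zero-momentum parts of $\mathcal V_a\otimes\mathcal V_a$, where $\mathcal V_a$ is the Virasoro module of weight $a=0,\frac12,\frac1{16}$. Between two families, $V=\sum_\delta\phi_\delta\otimes\phi_\delta$. Here $\phi_\delta$ is the component of the chiral spin field that changes the chiral energy by $\delta$.

Two copies of the chiral theory form a free boson with $[J_k,J_l]=k\delta_{k+l,0}$. The even charges contain $\mathcal V_0\otimes\mathcal V_0$, and the odd charges contain $\mathcal V_{1/2}\otimes\mathcal V_0$. Each of the two sets of charges $\pm\frac12+2\mathbb Z$ gives $\mathcal V_{1/16}\otimes\mathcal V_{1/16}$. The vertex operator of charge $\frac12$ is primary of weight $\frac1{16}$ for each copy.

Put the second copy in its lowest state on both sides of this operator. What remains is a chiral spin field of the first copy, which is unique up to a factor. Its matrix elements between lowest states have moduli $1$ and $1/\sqrt2$, since the lowest state of $\mathcal V_{1/2}\otimes\mathcal V_0$ is an equal superposition of the charges $\pm1$. Their squares are the Ising structure constants $1$ and $\frac12$, so the normalization is the right one. Up to unitary charge shifts, $\phi_\delta$ and $\phi_\delta^\dagger$ are therefore obtained by projecting the modes of
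\begin{equation}
Y_\alpha(u)=\exp\Big(\alpha\sum_{l>0}\frac{J_{-l}e^{ilu}}l\Big)\exp\Big(-\alpha\sum_{l>0}\frac{J_le^{-ilu}}l\Big)=\sum_kY_{\alpha,k}e^{iku}
\end{equation}
with $\alpha=\pm\frac12$. The mode $Y_{\alpha,k}$ raises the oscillator level by $k$. On charge $c$, the energy transfer $\delta$ corresponds to $k=\delta-\alpha c+{\rm const}$.

\textit{Step 2: the basic inequality.} Let $\rho_k=Y_{\alpha,k}^\dagger Y_{\alpha,k}$. Normal ordering of $Y_\alpha(v)^\dagger Y_\alpha(u)$ gives, with $z=e^{i(u-v)}$,
\begin{equation}
\sum_k\rho_kz^k=(1-z)^{-\alpha^2}W_\alpha(z),\qquad W_{-\alpha}(z)=W_\alpha(1/z).\label{W}
\end{equation}
Here $W_\alpha$ is the level-preserving part of $:\!Y_{-\alpha}(v)Y_\alpha(u)\!:$, and the second identity follows by exchanging $u$ and $v$. On levels at most $E$, it contains only powers $z^l$ with $|l|\le E$. Write $(1-z)^{-a}=\sum_{k\ge0}\beta_k(a)z^k$. For $0<a<1$, the coefficients $\beta_k(a)$ are positive, decreasing, and comparable to $(1+k)^{a-1}$.

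Take independent bosons with $\sum_i\alpha_i^2=1$. Then $\Psi=\bigotimes_iY_{\alpha_i}$ is the operator $Y_1$ of a normalized combination of them. Up to a charge shift, its modes $\Psi_k$ are fermion creation operators, so $\|\Psi_k\|\le1$. In a unit vector $\psi$ with a definite level for each boson, write $\langle\bigotimes_iW_{\alpha_i}(z)\rangle=\sum_lW_lz^l$. Equation~(\ref{W}) gives
\begin{equation}
\nu_k\equiv\|\Psi_k\psi\|^2=\sum_{l\le k}W_l\in[0,1].
\end{equation}
So the sum of $W_l$ over any interval is at most $1$. A nonnegative unimodal sequence $\gamma_l$ is a positive combination of indicators of intervals, with total weight $\max_l\gamma_l$. Hence
\begin{equation}
\sum_l\gamma_lW_l\le\max_l\gamma_l .\label{unimodal}
\end{equation}

\textit{Step 3: proof of Eq.~(\ref{uniform}).} Let $\alpha=\pm\frac12$. First choose the charges $(\alpha,\sqrt3/2)$, with the second boson in its vacuum. Then
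\begin{equation}
\langle\rho_k\rangle\le\sum_{l\ge0}\beta_l(\tfrac34)\langle\rho_{k-l}\rangle=\nu_k\le1,\label{nu}
\end{equation}
which gives the first bound.

For the second bound, different $\delta$ lead to orthogonal levels. On a pair of charge sectors, the two level changes differ by a fixed number $d$, and only integer $d$ contribute. It therefore suffices to show that $\sum_k\rho_k\otimes\rho_{k+d}\le\kappa$. This operator preserves both levels, so we may test it on vectors with definite levels. Choose the charges $(\alpha,-\alpha,1/\sqrt2)$, with the third boson in its vacuum. Using both identities in Eq.~(\ref{W}),
\begin{equation}
\sum_k\langle\rho_k\otimes\rho_{k+d}\rangle=\sum_l\gamma_{l+d}W_l,\qquad \gamma_l=\sum_{k\ge0}\beta_k(\tfrac14)\beta_{k+|l|}(\tfrac14).
\end{equation}
The sequence $\gamma_l$ decreases with $|l|$. By Eq.~(\ref{unimodal}), the sum is at most $\gamma_0={}_2F_1(\frac14,\frac14;1;1)=\kappa$.

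\textit{Step 4: the mapping properties.} Let $I$ be an interval of integers. On oscillator levels at most $E$ we have
\begin{equation}
\sum_{k\in I}\rho_k\le C|I|^{1/4},\qquad \sum_{k\le-M}\rho_k\le E/M,\qquad \rho_k\le Ck^{-3/4}\quad(k>2E).\label{three}
\end{equation}
The first bound follows from Eq.~(\ref{nu}). For the second, $\nu_k$ with $k<0$ is the occupation of a hole of energy $|k|-\frac12$. At charge zero each hole comes with a particle of energy at least $\frac12$, so $\sum_{k<0}|k|\nu_k\le E$. For the third, $\langle\rho_k\rangle=\sum_{|l|\le E}\beta_{k-l}(\frac14)W_l\le\beta_{k-E}(\frac14)$ by Eq.~(\ref{unimodal}).

Let $P_{\le E}$ project on $D\le E$, with $E$ large. On its range the charges are $O(\sqrt E)$, so $k=\delta+O(\sqrt E)$. We use the operator Cauchy-Schwarz inequality
\begin{equation}
\Big\|\sum_\delta A_\delta\otimes A_\delta\Big\|^2\le\Big\|\sum_\delta A_\delta^\dagger A_\delta\Big\|\,\Big\|\sum_\delta A_\delta A_\delta^\dagger\Big\| ,
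\end{equation}
with $A_\delta$ equal to $\phi_\delta$ cut off at energy $E$ on both sides. Take $M=E^{5/6}$. By Eq.~(\ref{three}), the terms with $|\delta|\le M$ contribute at most $CM^{1/4}$ to $\|P_{\le E}VP_{\le E}\|$. The terms with $\delta<-M$ contribute at most $C(E/M)^{1/2}E^{1/8}$, and those with $\delta>M$ are their adjoints. Hence $\|P_{\le E}VP_{\le E}\|\le CE^{5/24}$.

If $E'/E$ exceeds a suitable constant, the third bound in Eq.~(\ref{three}) gives the norm $CE'^{-3/4}$ for each of the $O(E)$ incoming levels. Thus $\|P_{E'}VP_{\le E}\|\le CE'^{-3/4}E^{1/2}$. Split the outgoing energy at $E^{12/11}$ for the first estimate below, and at a constant multiple of $E$ for the second:
\begin{equation}
\|VP_{\le E}\|\le CE^{5/22},\qquad \|(1+D)^{0.24}VP_{\le E}\|\le CE^{1/2}.
\end{equation}
The second uses $\sum_{E'}E'^{\,0.48-3/2}<\infty$. Since $\frac5{22}<0.24$ and $\frac12<1$, summation over dyadic $E$ completes the proof. $\square$

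\subsection*{IV. Location of the GEP}

Let $\mu=0$. On the line ${\rm Re}\,z=\frac9{16}$ the bounds~(\ref{other}) hold, and $0.0644^2\times2.7\times35<1$. So no eigenvalue crosses this line as $\eta$ increases from $0$ to $0.0644$, and exactly two lie to its left. We show that neither is real at $\eta=0.0644$.

Let $|0\rangle$ and $|1\rangle$ be the states with $D=0$ and $D=\frac18$, so that $\langle1|V|0\rangle=1$. Let $Q$ project on their orthogonal complement, and put $v_a=QV|a\rangle$. For $0<x<2\pi$, the Ising correlators are~\cite{DMS}
\begin{equation}
\langle0|\sigma(x)\sigma(0)|0\rangle=\Big(2\sin\frac x2\Big)^{-1/4},\qquad \langle1|\sigma(x)\sigma(0)|1\rangle=\Big(2\sin\frac x2\Big)^{-1/4}\Big(\cos\frac x4+\sin\frac x4\Big).
\end{equation}
The mean of the first is $\Gamma(\frac34)/\Gamma(\frac78)^2<1.0321$, and the second is at most $\sqrt2$ times the first. Hence $\|v_0\|^2<0.033$ and $\|v_1\|^2<0.46$.

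For real $z<\frac9{16}$, put $\Sigma_{ab}=\langle v_a|(QKQ-z)^{-1}|v_b\rangle$. Since $K^\dagger=\mathcal PK\mathcal P$, the diagonal entries are real and $\Sigma_{10}=-\overline{\Sigma_{01}}$. The Hermitian part of $QKQ$ is at least $1$, so $\Sigma_{aa}\ge0$ and $|\Sigma_{ab}|\le\|v_a\|\|v_b\|/(1-z)$. By the Schur complement formula, $z$ is an eigenvalue exactly when
\begin{equation}
(z-\eta^2\Sigma_{00})\big(\tfrac18+\eta^2\Sigma_{11}-z\big)=\eta^2|1+i\eta\Sigma_{01}|^2 .
\end{equation}
The two factors on the left have a positive sum and a positive product, so both are positive. This forces $z<0.13$, and then $\Sigma_{11}<0.53$ and $|\Sigma_{01}|<0.142$. The inequality of arithmetic and geometric means now requires
\begin{equation}
2\eta(1-0.142\eta)\le\tfrac18+0.53\eta^2 .
\end{equation}
At $\eta=0.0644$ the left side exceeds $0.1276$ and the right side is below $0.1272$, a contradiction. $\square$

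\end{document}
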